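\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Ee}{\mathsf{E}_\e}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dy}{\,{\rm d}y}
\newcommand{\ds}{\,{\rm d}\sigma}
\newcommand{\weak}{\rightharpoonup}

\begin{document}

\title[Quantitative spectral stability: a short proof]
{A short proof of quantitative spectral stability for the Robin Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the asymptotic expansions found by
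Felli, Roychowdhury and Siclari for a simple Robin eigenvalue, and for its
eigenfunction, in a domain with a shrinking hole. The eigenvalue expansion
follows from Parseval's identity and one weak limit, with no auxiliary problem
on the perforated domain and no abstract perturbation theorem. The same
argument gives the leading term at nodal points in the plane, for holes of
general shape.
\end{abstract}

\maketitle

{\footnotesize\noindent{\bf Keywords.} Robin Laplacian, small holes,
eigenvalue asymptotics, blow-up.}

\section{Introduction}\label{sec:intro}

Fix a bounded Lipschitz domain $\Omega\subset\R^N$, $N\geq2$, a point
$x_0\in\Omega$ and a number $\alpha\in\R$. Write $B_r=\{y\in\R^N:|y|<r\}$. The
model hole is a nonempty bounded open Lipschitz set $\Sigma$ for which, with a
suitable $r_0>0$,
\begin{equation}\label{eq:hole}
x_0+\overline{B_{r_0}}\subset\Omega,\qquad \overline\Sigma\subset B_{r_0},
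\qquad A:=B_{r_0}\setminus\overline\Sigma\ \text{ is connected}.
\end{equation}
For $\e\in(0,1]$ put $\Sigma_\e=x_0+\e\Sigma$ and
$\Omega_\e=\Omega\setminus\overline{\Sigma_\e}$, and put $\Omega_0=\Omega$. We
are concerned with the behavior, as $\e\to0^+$, of the eigenelements of
\begin{equation}\label{eq:robin}
\begin{cases}
-\Delta u=\la u,&\text{in }\Omega_\e,\\
\partial_\nu u+\alpha u=0,&\text{on }\partial\Omega_\e.
\end{cases}
\end{equation}
The unit normal $\nu$ is exterior to $\Omega_\e$. Accordingly, on
$\partial\Sigma_\e$ and on $\partial\Sigma$ it always points into the hole.

The convergence of spectra under perforation is studied in \cite{RT} and, for
Robin conditions, in \cite{BGT,DD}. Expansions for Robin holes with a positive
coefficient depending on $\e$ go back to \cite{Ozawa,Roppongi,WK}. For problem
\eqref{eq:robin}, with $\alpha\neq0$ of either sign, Felli, Roychowdhury and
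Siclari \cite{FRS} computed the leading term of the variation of a simple
eigenvalue. Its order is $\e^{N-1}$ if the limit eigenfunction is nonzero at
$x_0$, and $\e^{N+2k-2}$ if it vanishes there to order $k\geq1$. In the second
case, for $N=2$, they obtain the leading term when $\Sigma$ is a disk and an
upper bound otherwise.

The proof in \cite{FRS} follows the scheme devised in \cite{FLO} for Neumann
holes. The limit eigenfunction is first corrected by a torsion function, which
solves a minimization problem on $\Omega_\e$. An abstract theorem from
\cite{BS}, related to the lemma on small eigenvalues \cite{CdV,Courtois}, then
expresses the eigenvalue variation through this corrector. Finally, one proves
that the mass of the corrector is negligible compared with its energy, and
finds its blow-up limit by means of a Hardy inequality when $N\geq3$. Such
correctors are also the basis of the later work \cite{FLO2} on multiple Neumann
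eigenvalues, where planar holes are again disks, and of the general theory in
\cite{BORS}, which covers the Robin problem.

The purpose of this paper is to prove the results of \cite{FRS} without a
corrector. Let $(\la,u)$ be the limit eigenpair and $(\la_\e,u_\e)$ the
perturbed one. We split $u=a_\e u_\e+w_\e$, with $w_\e$ orthogonal to $u_\e$.
Green's formula gives the exact identity
\[
a_\e^2(\la_\e-\la)=L_\e(u)-L_\e(w_\e),\qquad
L_\e(v)=\int_{\partial\Sigma_\e}(\partial_\nu u+\alpha u)\,v\ds,
\]
and Parseval's identity bounds $w_\e$ in $H^1$ by the norm of $L_\e$. This
already settles the case $u(x_0)\neq0$. If $u(x_0)=0$, the term $L_\e(w_\e)$
contributes to the leading order. Since it is \emph{linear} in $w_\e$, a
\emph{weak} blow-up limit of $w_\e$ is enough to compute it. Moreover, the
limit boundary datum has mean zero in this case, so that only gradients need to
be controlled and $N=2$ is no exception. Two further test functions in the
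equation for $w_\e$ give the results on eigenfunctions. We thus also do without
the norm convergence of resolvents, the Hardy inequality, the $H^2$ estimates
and the separate planar analysis of \cite{FRS}.

The individual tools are known. The functional $L_\e$, the limit problem and
the proof of the trace bound \eqref{eq:trace} are taken from \cite{FLO,FRS},
and Step~1 in the proof of Theorem~\ref{thm:functions} is modelled on
\cite[Proposition~4.4]{FRS}. The extension into the hole is the usual one
\cite{CSJP,SW}, and Theorem~\ref{thm:stability} is proved by the standard
min-max argument. Estimating an approximate eigenvector by its residual and the
spectral gap is classical \cite{Kato,VL}, and also underlies \cite{BS,CdV}.
Here we apply this idea to $u$ itself and measure the residual in the dual of
$H^1$ instead of $L^2$. Weak limits of rescaled differences in Beppo Levi
spaces \cite{DL} are used to compute topological derivatives, for instance in
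\cite{GS}. No result of these papers is assumed below.

Section~\ref{sec:main} contains the statements. Uniform estimates on
$\Omega_\e$ and the convergence of the eigenvalues are established in
Section~\ref{sec:prelim}. We derive the identity above in
Section~\ref{sec:variation}, pass to the limit in Section~\ref{sec:blowup}, and
compute the coefficient for balls in Section~\ref{sec:round}.

\section{Main results}\label{sec:main}

For $\e\in[0,1]$, let $\la_1^\e\leq\la_2^\e\leq\cdots$ be the eigenvalues of
\eqref{eq:robin}, listed with multiplicity. We begin with their convergence.

\begin{theorem}\label{thm:stability}
For each $j\geq1$, $\la_j^\e\to\la_j^0$ as $\e\to0^+$.
\end{theorem}

Suppose from now on that $\la_n^0$ is simple. Let $u_n^\e$ be an eigenfunction
for $\la_n^\e$ with
\[
\int_{\Omega_\e}|u_n^\e|^2\dx=1,\qquad \int_{\Omega_\e}u_n^\e u_n^0\dx\geq0 .
\]
Off the nodal set of $u_n^0$, the leading term depends on the hole only through
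its perimeter.

\begin{theorem}\label{thm:nonnodal}
If $N\geq2$ and $u_n^0(x_0)\neq0$, then, for each $\delta\in(0,1)$,
\[
\la_n^\e-\la_n^0=\alpha\,\mathcal H^{N-1}(\partial\Sigma)\,|u_n^0(x_0)|^2\,
\e^{N-1}+O(\e^{N-\delta})\quad\text{as }\e\to0^+.
\]
\end{theorem}

The function $u_n^0$ is analytic in $\Omega$, so it has a finite vanishing
order $k\geq0$ at $x_0$. Set $h=\max\{k,1\}$, and let $P$ be the homogeneous
term of degree $h$ in the Taylor series of $u_n^0(x_0+\cdot)$. The polynomial
$P$ is harmonic. This is clear if $h=1$, and otherwise follows by comparing the
terms of degree $k-2$ in $-\Delta u_n^0=\la_n^0u_n^0$. Hence
\begin{equation}\label{eq:g}
g:=\partial_\nu P+\alpha u_n^0(x_0)\quad\text{satisfies}\quad
\int_{\partial\Sigma}g\ds=\alpha\,\mathcal H^{N-1}(\partial\Sigma)\,u_n^0(x_0).
\end{equation}

Let $D=\R^N\setminus\overline\Sigma$, and let $\D$ be the completion of
$H^1(D)$ for the norm $\|\varphi\|_\D=\|\nabla\varphi\|_{L^2(D)}$. Restrictions
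of functions in $C_c^\infty(\R^N)$ are dense in $\D$, and each element of $\D$
has a gradient in $L^2(D;\R^N)$. For $N\geq3$, $\D$ is the usual function space
$\D^{1,2}(\R^N\setminus\Sigma)$. Under the condition
\begin{equation}\label{eq:H}
N\geq3\quad\text{or}\quad u_n^0(x_0)=0,
\end{equation}
the functional $\ell(\varphi)=\int_{\partial\Sigma}g\varphi\ds$ extends
continuously from $H^1(D)$ to $\D$; see Lemma~\ref{lem:ell}. We call $V\in\D$
its Riesz representative and $\T$ the energy of $V$:
\begin{equation}\label{eq:V}
\int_D\nabla V\cdot\nabla\varphi\dy=\ell(\varphi)\quad\text{for all }
\varphi\in\D,\qquad \T:=\int_D|\nabla V|^2\dy=\ell(V).
\end{equation}
Thus $V$ is the finite energy solution of $\Delta V=0$ in $D$,
$\partial_\nu V=g$ on $\partial\Sigma$. For $N\geq3$, these are the objects
denoted by $\widetilde V$ and $\widetilde{\T}$ in \cite{FRS}.

\begin{theorem}\label{thm:nodal}
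If $N\geq2$ and $u_n^0$ vanishes at $x_0$ to order $k\geq1$, then
\[
\la_n^\e-\la_n^0=-\Big(\T+\int_\Sigma|\nabla P|^2\dy\Big)\e^{N+2k-2}
+o(\e^{N+2k-2})\quad\text{as }\e\to0^+.
\]
\end{theorem}

Theorems~\ref{thm:stability}--\ref{thm:nodal} contain
\cite[Theorems~2.1--2.4]{FRS}. In the plane, Theorem~\ref{thm:nodal} replaces
the bound $O(\e^{2k-\delta})$ given there by an expansion. The next statement
contains \cite[Theorems~2.5 and~2.6]{FRS}, with the same improvement.

\begin{theorem}\label{thm:functions}
Let $\Phi_\e(y)=\e^{-h}\big(u_n^\e(x_0+\e y)-u_n^0(x_0)\big)$, and let $B_R$
contain $\overline\Sigma$. As $\e\to0^+$, the following holds.
\begin{enumerate}
\item[(i)] Under condition \eqref{eq:H},
\[
\e^{-(N+2h-2)}\|u_n^\e-u_n^0\|_{H^1(\Omega_\e)}^2\to\T
\]
and $\nabla\Phi_\e\to\nabla P-\nabla V$ in $L^2(B_R\setminus\overline\Sigma)$.
If $N\geq3$, then $\Phi_\e\to P-V$ in $H^1(B_R\setminus\overline\Sigma)$.
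\item[(ii)] If $N=2$ and $u_n^0(x_0)\neq0$, then
$\|u_n^\e-u_n^0\|_{H^1(\Omega_\e)}^2=O(\e^{2-\delta})$ for each $\delta>0$.
\end{enumerate}
\end{theorem}

For balls, one formula gives the coefficient in all dimensions.

\begin{theorem}\label{thm:round}
If $N\geq2$, $\Sigma=B_{r_1}$ with $0<r_1<r_0$, and $k\geq1$, then
\begin{equation}\label{eq:round}
\lim_{\e\to0^+}\frac{\la_n^\e-\la_n^0}{\e^{N+2k-2}}
=-\frac{k(N+2k-2)}{N+k-2}\,r_1^{N+2k-2}\int_{\partial B_1}P^2\ds .
\end{equation}
For $N=2$ the right-hand side equals
\begin{equation}\label{eq:round2}
-2k\pi r_1^{2k}\;\frac{|\partial_1^ku_n^0(x_0)|^2
+|\partial_1^{k-1}\partial_2u_n^0(x_0)|^2}{(k!)^2}.
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorems~2.7 and~2.8]{FRS}, with one correction. The April 2025
version of that paper has
$|\partial_1^ku_n^0(x_0)|^2+k^{-2}|\partial_1^{k-1}\partial_2u_n^0(x_0)|^2$ in
place of the fraction in \eqref{eq:round2}. The two agree for $k=1$. For
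$k\geq2$ the former is not invariant under rotations, since it distinguishes
$\operatorname{Re}(y_1+iy_2)^k$ from $\operatorname{Im}(y_1+iy_2)^k$. The slip
concerns only the Taylor coefficients in the proof of
\cite[Proposition~6.3]{FRS}. Written in terms of $P$, the computation there
agrees with \eqref{eq:round}.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional setting}
We translate $x_0$ to the origin. Throughout, $\e$ is small and $C$ denotes
constants independent of $\e$. We write $(\cdot,\cdot)_\e$ and $|\cdot|_\e$ for
the scalar product and norm of $L^2(\Omega_\e)$, and $\|\cdot\|_\e$ for the
norm of $H^1(\Omega_\e)$. The bilinear form of \eqref{eq:robin} is
\[
q_\e(v,z)=\int_{\Omega_\e}\nabla v\cdot\nabla z\dx
+\alpha\int_{\partial\Omega_\e}vz\ds,\qquad v,z\in H^1(\Omega_\e).
\]
From the theory of Sobolev spaces we use only the extension, embedding, trace
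and compactness theorems and the Poincar\'e inequality, all on fixed Lipschitz
sets; see \cite{Leoni}.

\begin{lemma}\label{lem:uniform}
There are linear extension operators $\Ee:H^1(\Omega_\e)\to H^1(\R^N)$ and a
constant $c>0$ such that, for small $\e$, all $v\in H^1(\Omega_\e)$ and all
$\delta\in(0,1)$,
\begin{gather}
\|\Ee v\|_{H^1(\R^N)}\leq C\|v\|_\e,\label{eq:ext}\\
\int_{\partial\Sigma_\e}v^2\ds\leq C_\delta\,\e^{1-\delta}\|v\|_\e^2,
\label{eq:trace}\\
\tfrac12\|v\|_\e^2\leq q_\e(v,v)+c|v|_\e^2.\label{eq:coercive}
\end{gather}
\end{lemma}

\begin{proof}
Take a bounded extension operator $F:H^1(A)\to H^1(B_{r_0})$. If
$\varphi\in H^1(A)$ has mean value $m$, extend it to $B_{r_0}$ by
$\widehat\varphi=m+F(\varphi-m)$. As $A$ is connected, the Poincar\'e
inequality gives
\begin{equation}\label{eq:fill}
\|\nabla\widehat\varphi\|_{L^2(\Sigma)}\leq C\|\nabla\varphi\|_{L^2(A)},\qquad
\|\widehat\varphi\|_{L^2(\Sigma)}\leq C\|\varphi\|_{H^1(A)}.
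\end{equation}
Apply this to $\varphi=v(\e\,\cdot)$ and scale back. Since $\e\leq1$, we get an
extension of $v$ to $\Omega$ whose norm in $H^1(\Sigma_\e)$ is at most
$C\|v\|_{H^1(\e A)}$. Composing with a fixed extension from $\Omega$ to $\R^N$
yields \eqref{eq:ext}.

The trace inequality of $\Sigma$ becomes, after scaling,
\[
\int_{\partial\Sigma_\e}v^2\ds\leq C\e\int_{\Sigma_\e}|\nabla\Ee v|^2\dx
+\frac C\e\int_{\Sigma_\e}|\Ee v|^2\dx .
\]
By H\"older's inequality the last integral is at most
$C\e^{2-\delta}\|\Ee v\|_{L^p(\R^N)}^2$, where $p=2N/(N-2+\delta)$. The
embedding $H^1(\R^N)\subset L^p(\R^N)$ and \eqref{eq:ext} now give
\eqref{eq:trace}.

Finally, the trace operator of the fixed set
$\Omega\setminus\overline{B_{r_0}}\subset\Omega_\e$ is compact, so
$\int_{\partial\Omega}v^2\ds\leq\theta\|v\|_\e^2+C_\theta|v|_\e^2$ for each
$\theta>0$. Together with \eqref{eq:trace}, this shows that
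$|\alpha|\int_{\partial\Omega_\e}v^2\ds\leq\frac12\|v\|_\e^2+C|v|_\e^2$ for
small $\e$, and \eqref{eq:coercive} follows.
\end{proof}

Inequality \eqref{eq:coercive} holds for $\e=0$ too. By the spectral theorem,
we can complete $u_n^\e$ to an orthonormal basis $\{u_j^\e\}_{j\geq1}$ of
$L^2(\Omega_\e)$ with $q_\e(u_j^\e,v)=\la_j^\e(u_j^\e,v)_\e$ for all
$v\in H^1(\Omega_\e)$. The functions $(\la_j^\e+c)^{-1/2}u_j^\e$ then form an
orthonormal basis of $H^1(\Omega_\e)$ for the scalar product
$q_\e+c(\cdot,\cdot)_\e$.

\subsection{Spectral stability}
We first record that the hole does not affect weak limits.

\begin{lemma}\label{lem:limit}
If $v_\e\weak v$ and $z_\e\weak z$ in $H^1(\Omega)$ along a sequence
$\e\to0^+$, then
\[
(v_\e,z_\e)_\e\to(v,z)_0,\qquad
\int_{\partial\Omega_\e}v_\e z_\e\ds\to\int_{\partial\Omega}vz\ds,\qquad
q_\e(v_\e,z)\to q_0(v,z).
\]
\end{lemma}

\begin{proof}
By compactness, $v_\e z_\e\to vz$ in $L^1(\Omega)$ and in
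$L^1(\partial\Omega)$. The integrals over $\partial\Sigma_\e$ tend to zero by
\eqref{eq:trace}. Since the measure of $\Sigma_\e$ tends to zero, we also have
$\int_{\Sigma_\e}v_\e z_\e\dx\to0$ and
$|\int_{\Sigma_\e}\nabla v_\e\cdot\nabla z\dx|\leq
C\|\nabla z\|_{L^2(\Sigma_\e)}\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
On the span of $u_1^0,\dots,u_j^0$, the forms $q_\e$ and $(\cdot,\cdot)_\e$
converge to $q_0$ and $(\cdot,\cdot)_0$ by Lemma~\ref{lem:limit}. The min-max
principle therefore gives $\limsup_{\e\to0^+}\la_j^\e\leq\la_j^0$.

By \eqref{eq:coercive}, $\la_i^\e$ and $\|u_i^\e\|_\e$ are then bounded for
$i\leq j$. So each sequence $\e\to0^+$ has a subsequence along which
$\la_i^\e\to\mu_i$ and $\Ee u_i^\e\weak v_i$ in $H^1(\Omega)$ for $i\leq j$. By
Lemma~\ref{lem:limit}, $v_1,\dots,v_j$ are orthonormal eigenfunctions on
$\Omega$, with eigenvalues $\mu_1\leq\dots\leq\mu_j$. Hence $\mu_j\geq\la_j^0$,
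and $\liminf_{\e\to0^+}\la_j^\e\geq\la_j^0$.
\end{proof}

\section{Eigenvalue variation}\label{sec:variation}

Write $\la=\la_n^0$ and $u=u_n^0$. For $v\in H^1(\Omega_\e)$, let
\begin{equation}\label{eq:L}
L_\e(v):=q_\e(u,v)-\la(u,v)_\e
=\int_{\partial\Sigma_\e}(\partial_\nu u+\alpha u)\,v\ds .
\end{equation}
To see the second equality, subtract $q_0(u,\Ee v)-\la(u,\Ee v)_0=0$ and
integrate by parts in $\Sigma_\e$. We denote by $\|L_\e\|$ the norm of $L_\e$
in the dual of $H^1(\Omega_\e)$, and set
\[
a_\e:=(u,u_n^\e)_\e\in[0,1],\qquad w_\e:=u-a_\e u_n^\e\in H^1(\Omega_\e).
\]

\begin{proposition}\label{prop:key}
For small $\e$,
\begin{equation}\label{eq:key}
a_\e^2(\la_n^\e-\la)=L_\e(u)-L_\e(w_\e)\qquad\text{and}\qquad
\|w_\e\|_\e\leq C\|L_\e\|.
\end{equation}
\end{proposition}

\begin{proof}
By the definition of $L_\e$,
\[
L_\e(u_j^\e)=(\la_j^\e-\la)(u,u_j^\e)_\e\quad\text{for all }j\geq1 .
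\]
The case $j=n$, multiplied by $a_\e$, is the identity in \eqref{eq:key}. Since
$\la$ is simple, Theorem~\ref{thm:stability}, applied to the neighboring
eigenvalues, shows that $|\la_j^\e-\la|$ is bounded away from zero uniformly in
$j\neq n$ and in small $\e$. Thus $\la_j^\e+c\leq C|\la_j^\e-\la|$ for
$j\neq n$, and
\[
\tfrac12\|w_\e\|_\e^2\leq\sum_{j\neq n}(\la_j^\e+c)(u,u_j^\e)_\e^2
\leq C\sum_{j\geq1}\frac{L_\e(u_j^\e)^2}{\la_j^\e+c}\leq C\|L_\e\|^2 .
\]
In the first and last steps we used \eqref{eq:coercive} and Parseval's identity
for $q_\e+c(\cdot,\cdot)_\e$, applied to $w_\e$ and to the Riesz representative
of $L_\e$ respectively.
\end{proof}

We now estimate the terms in \eqref{eq:key}. Put $\rho_\e=\e^{(N+2h-2)/2}$. By
Taylor's formula, $(\partial_\nu u+\alpha u)(\e y)=\e^{h-1}(g(y)+O(\e))$
uniformly for a.e.\ $y\in\partial\Sigma$, both for $k=0$ and for $k\geq1$.
Therefore
\begin{equation}\label{eq:taylor}
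L_\e(v)=\e^{N+h-2}\int_{\partial\Sigma}\big(g(y)+O(\e)\big)\,v(\e y)\ds .
\end{equation}
Take $v=u$. If $k=0$, we use $u(\e y)=u(0)+O(\e)$ and \eqref{eq:g}. If
$k\geq1$, we use $u(\e y)=\e^k(P(y)+O(\e))$ and
$\int_{\partial\Sigma}P\,\partial_\nu P\ds=-\int_\Sigma|\nabla P|^2\dy$. The
result is
\begin{equation}\label{eq:Lu}
L_\e(u)=
\begin{cases}
\alpha\,\mathcal H^{N-1}(\partial\Sigma)\,u(0)^2\,\e^{N-1}+O(\e^N),
&\text{if }k=0,\\[2pt]
-\rho_\e^2\int_\Sigma|\nabla P|^2\dy+O(\e\rho_\e^2),&\text{if }k\geq1.
\end{cases}
\end{equation}
For a general $v$, the Cauchy--Schwarz inequality and \eqref{eq:trace} give
\begin{equation}\label{eq:rough}
\e^{N+h-2}\int_{\partial\Sigma}|v(\e y)|\ds\leq
C_\delta\,\e^{-\delta/2}\rho_\e\|v\|_\e,
\qquad\text{so that}\qquad\|L_\e\|^2=O(\e^{-\delta}\rho_\e^2).
\end{equation}
Lastly, Pythagoras' theorem gives
$1-a_\e^2=\int_{\Sigma_\e}u^2\dx+|w_\e|_\e^2$, where the integral is
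$O(\e^{N+2k})$ and hence $O(\rho_\e^2)$. Since
$u-u_n^\e-w_\e=(a_\e-1)u_n^\e$ and $\|u_n^\e\|_\e$ is bounded,
\begin{equation}\label{eq:a}
\|u-u_n^\e-w_\e\|_\e\leq C(1-a_\e^2)\leq C\big(\rho_\e^2+\|L_\e\|^2\big)\to0 .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:nonnodal} and~\ref{thm:functions}\,{\rm(ii)}]
Here $k=0$ and $\rho_\e^2=\e^N$. By \eqref{eq:key}, \eqref{eq:rough} and
\eqref{eq:a}, each of $L_\e(w_\e)$, $1-a_\e^2$ and $\|u-u_n^\e\|_\e^2$ is
$O(\e^{N-\delta})$. The last bound is Theorem~\ref{thm:functions}\,(ii).
Inserting the first two and \eqref{eq:Lu} into \eqref{eq:key} gives
Theorem~\ref{thm:nonnodal}.
\end{proof}

\section{Blow-up analysis}\label{sec:blowup}

Condition \eqref{eq:H} is in force in this section. We start by justifying the
definition \eqref{eq:V}.

\begin{lemma}\label{lem:ell}
We have $|\ell(\varphi)|\leq C\|\varphi\|_\D$ for all $\varphi\in H^1(D)$. If
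$N\geq3$, restriction is a bounded map $\D\to H^1(B_R\setminus\overline\Sigma)$
whenever $\overline\Sigma\subset B_R$.
\end{lemma}

\begin{proof}
If $u(0)=0$, then $g$ has zero integral by \eqref{eq:g}. Let $m$ be the mean of
$\varphi$ on $A$. The trace and Poincar\'e inequalities on $A$ give
$|\ell(\varphi)|=|\int_{\partial\Sigma}g\,(\varphi-m)\ds|\leq
C\|\nabla\varphi\|_{L^2(A)}$.

If $N\geq3$, extend $\varphi$ to $\Sigma$ as in \eqref{eq:fill}. The Sobolev
inequality in $\R^N$ gives
$\|\varphi\|_{L^{2N/(N-2)}(D)}\leq C\|\varphi\|_\D$. This proves the second
claim, and the first follows from the trace inequality on $A$.
\end{proof}

For $v\in H^1(\Omega_\e)$, define $S_\e v\in H^1(D)$ by
$S_\e v(y)=\e^{N/2-1}(\Ee v)(\e y)$. This scaling preserves the Dirichlet
integral, so $\|S_\e v\|_\D\leq C\|v\|_\e$ by \eqref{eq:ext}. Bounding the
remainder in \eqref{eq:taylor} by \eqref{eq:rough}, we find
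\begin{equation}\label{eq:Lell}
\big|\rho_\e^{-1}L_\e(v)-\ell(S_\e v)\big|\leq C\e^{1/2}\|v\|_\e .
\end{equation}
Lemma~\ref{lem:ell} now gives $\|L_\e\|=O(\rho_\e)$. By
Proposition~\ref{prop:key}, the functions
\[
z_\e:=w_\e/\rho_\e\qquad\text{and}\qquad W_\e:=S_\e z_\e
\]
are therefore bounded in $H^1(\Omega_\e)$ and in $\D$ respectively.

By \eqref{eq:key}, \eqref{eq:Lu} and \eqref{eq:a}, $\la_n^\e-\la$ is
$O(\rho_\e^2)$ if $k\geq1$ and $O(\e^{N-1})$ if $k=0$. In both cases it is
$o(\rho_\e)$, because $k=0$ forces $N\geq3$. On the other hand, the definition
of $w_\e$ gives
\[
q_\e(w_\e,v)-\la(w_\e,v)_\e=L_\e(v)-a_\e(\la_n^\e-\la)(u_n^\e,v)_\e .
\]
Dividing by $\rho_\e$ and using \eqref{eq:Lell}, we obtain, uniformly in
$v\in H^1(\Omega_\e)$,
\begin{equation}\label{eq:z}
q_\e(z_\e,v)-\la(z_\e,v)_\e=\ell(S_\e v)+o(1)\|v\|_\e .
\end{equation}
We shall test \eqref{eq:z} three times. Only the first test is needed for the
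eigenvalues.

\begin{proposition}\label{prop:weak}
$W_\e\weak V$ in $\D$ as $\e\to0^+$. In particular, $\ell(W_\e)\to\T$.
\end{proposition}

\begin{proof}
Given $\varphi\in C_c^\infty(\R^N)$, take $v(x)=\e^{1-N/2}\varphi(x/\e)$ in
\eqref{eq:z}. Then $\|v\|_\e=O(1)$, $|v|_\e=O(\e)$ and
$\ell(S_\e v)=\ell(\varphi)$. Moreover $v=0$ on $\partial\Omega$ for small
$\e$, and $\int_{\partial\Sigma_\e}z_\e v\ds\to0$ by \eqref{eq:trace}. Hence
\[
\int_D\nabla W_\e\cdot\nabla\varphi\dy
=\int_{\Omega_\e}\nabla z_\e\cdot\nabla v\dx
\longrightarrow\ell(\varphi)=\int_D\nabla V\cdot\nabla\varphi\dy .
\]
The claim follows, since $W_\e$ is bounded and such $\varphi$ are dense in
$\D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nodal}]
By \eqref{eq:Lell} and Proposition~\ref{prop:weak},
$\rho_\e^{-2}L_\e(w_\e)=\ell(W_\e)+o(1)\to\T$. As $a_\e\to1$, we conclude from
\eqref{eq:key} and \eqref{eq:Lu} that
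\[
\frac{\la_n^\e-\la}{\rho_\e^2}=\frac{L_\e(u)-L_\e(w_\e)}{a_\e^2\rho_\e^2}
\longrightarrow-\int_\Sigma|\nabla P|^2\dy-\T .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:functions}\,{\rm(i)}]
\emph{Step 1: $\Ee z_\e\weak0$ in $H^1(\Omega)$.} This family is bounded. Let
$z$ be its weak limit along some sequence $\e\to0^+$. For a fixed
$\varphi\in C_c^\infty(\R^N)$, \eqref{eq:g} and \eqref{eq:H} give
\[
\ell(S_\e\varphi)=\e^{N/2-1}\Big(\varphi(0)\int_{\partial\Sigma}g\ds
+O(\e)\Big)\to0 .
\]
Taking $v=\varphi$ in \eqref{eq:z} and applying Lemma~\ref{lem:limit}, we get
$q_0(z,\varphi)=\la(z,\varphi)_0$. By density and the simplicity of $\la$, $z$
is a multiple of $u$. But $z_\e$ is orthogonal to $u_n^\e$, so
$(z_\e,u)_\e=\rho_\e|z_\e|_\e^2\to0$. Thus $(z,u)_0=0$, and $z=0$.

\smallskip\noindent
\emph{Step 2: the energy.} By Step~1 and Lemma~\ref{lem:limit}, $|z_\e|_\e\to0$
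and $\int_{\partial\Omega_\e}z_\e^2\ds\to0$. Taking $v=z_\e$ in \eqref{eq:z}
therefore gives
\begin{equation}\label{eq:energy}
\int_{\Omega_\e}|\nabla z_\e|^2\dx=\ell(W_\e)+o(1)\to\T,
\end{equation}
and so $\|z_\e\|_\e^2\to\T$. By \eqref{eq:a},
\[
\rho_\e^{-1}(u-u_n^\e)=z_\e+\zeta_\e\quad\text{with}\quad
\|\zeta_\e\|_\e=O(\rho_\e).
\]
Hence $\rho_\e^{-2}\|u-u_n^\e\|_\e^2\to\T$.

\smallskip\noindent
\emph{Step 3: the profile.} Let $\chi_\e$ be the indicator function of
$\e^{-1}\Omega_\e$. Since $\chi_\e\to1$ pointwise in $D$,
Proposition~\ref{prop:weak} shows that $\chi_\e\nabla W_\e\weak\nabla V$ in
$L^2(D)$. The norms converge by \eqref{eq:energy}, so the convergence is
strong. For small $\e$, on $B_R\setminus\overline\Sigma$ we have $\chi_\e=1$
and
\[
\Phi_\e=\e^{-h}\big(u(\e\,\cdot)-u(0)\big)-W_\e-S_\e\zeta_\e .
\]
The first term tends to $P$ in $C^1(\overline{B_R})$, and $S_\e\zeta_\e\to0$ in
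$\D$. This proves the convergence of $\nabla\Phi_\e$. If $N\geq3$, then also
$W_\e+S_\e\zeta_\e\to V$ in $L^2(B_R\setminus\overline\Sigma)$, by
Proposition~\ref{prop:weak}, Lemma~\ref{lem:ell} and Rellich's theorem.
\end{proof}

\section{The case of a round hole}\label{sec:round}

When $\Sigma$ is a ball, $V$ is a multiple of the Kelvin transform of $P$. For
$N\geq3$, the value of $\T$ found below is that of \cite[Lemma~6.1]{FLO}.

\begin{proof}[Proof of Theorem~\ref{thm:round}]
The function
\[
U(y)=-\frac{k}{N+k-2}\Big(\frac{r_1}{|y|}\Big)^{N+2k-2}P(y)
\]
is harmonic in $D$ and homogeneous of degree $-(N+k-2)$. On $\partial B_{r_1}$,
where $\nu=-y/r_1$, it satisfies $\partial_\nu U=-kP/r_1=g$. Let
$\eta\in C_c^\infty(\R^N)$ equal $1$ near the origin. Both $|\nabla U|$ and
$U/|y|$ lie in $L^2(D)$, so $\nabla(\eta(\cdot/R)U)\to\nabla U$ in $L^2(D)$ as
$R\to\infty$. Thus $U$ defines an element of $\D$, with
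$\ell(U)=\int_{\partial B_{r_1}}gU\ds$. Green's formula with test functions in
$C_c^\infty(\R^N)$ shows that this element is $V$. Setting
$I=r_1^{N+2k-2}\int_{\partial B_1}P^2\ds$, we obtain
\[
\T=\int_{\partial B_{r_1}}gU\ds=\frac{k^2}{N+k-2}\,I,\qquad
\int_{B_{r_1}}|\nabla P|^2\dy=-\int_{\partial B_{r_1}}gP\ds=kI .
\]
Theorem~\ref{thm:nodal} now gives \eqref{eq:round}.

If $N=2$, then
$P=\beta_1\operatorname{Re}(y_1+iy_2)^k+\beta_2\operatorname{Im}(y_1+iy_2)^k$,
where $k!\,\beta_1=\partial_1^ku(0)$ and
$k!\,\beta_2=\partial_1^{k-1}\partial_2u(0)$. Since
$\int_{\partial B_1}P^2\ds=\pi(\beta_1^2+\beta_2^2)$, this yields
\eqref{eq:round2}.
\end{proof}

\end{document}
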